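\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\cl}{cl}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\check R}
\newcommand{\br}[1]{\langle #1 \rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}
{\Large\bf Spectra of arbitrary fermionic representations\\[1mm]
of integrable lattice systems}\\
\vspace{10mm}
{\large\bf Abstract}
\end{center}
\begin{quote}
Consider a solution of the Yang-Baxter equation that commutes with a
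compact group, or with a quantum group at $q$ not a root of unity. Every
tensor representation of the algebras of intertwiners on a graded space,
of any finite dimension, turns it into an integrable model of lattice
fermions. We determine exactly which transfer matrix eigenvalues occur
in these models on a ring. They are the eigenvalues of the original
model with a twisted boundary condition, taken on the states that the
twist leaves invariant. For compact groups we also classify the unitary
representations, up to equivalence on open chains. Each class contains a
model for which we give eigenvectors and multiplicities in terms of
those of the twisted original model. The examples include the Hubbard
model at infinite coupling and the gl($m|n$) Hubbard models.
\end{quote}

\clearpage

\subsection*{Introduction}

In this article we ask which spectra can arise when a given integrable
lattice system is represented by Fermi operators. We allow the local
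space of states to have any finite dimension, and we answer the question
by a necessary and sufficient condition.

Our starting point is the scheme of G\"ohmann and Murakami
\cite{GoMu98}, which builds on work of Kulish and Sklyanin
\cite{KuSk82}. It assigns a fermionic Hamiltonian and $L$-matrix to
every $R$-matrix that is compatible with a grading. The $R$-matrix and
the local dimension are kept fixed, and each resulting model has to be
solved separately. The main example of \cite{GoMu98}, the Hubbard model
at infinite coupling, was treated by a nested Bethe ansatz. In the wider
sense used below, this three-state model is itself a representation of
the two-state XX chain.

It has been found in a number of cases that a change of representation
twists the boundary conditions. Twists appear in the solution of models
with multiplicities \cite{MaMa98,Maa98} and of some generalized Hubbard
models \cite{FoFR09}. They also appear for the spin-$S$ Temperley-Lieb
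chains, both for the Hamiltonian \cite{AuKl10} and in the analytical
Bethe ansatz for the transfer matrix \cite{NePi16}. Related chains come
from Yang-Baxter maps \cite{GoPo22}. Pozsgay \cite{Poz26} recently
reduced an XXX chain with additional colours to an XXX chain with an
operator valued twist. Drinfeld twists are known to give non-local,
operator valued boundary conditions (see \cite{BoGa26}). A general
theory of twisted sectors is available when the symmetry is a fusion
category, which has finitely many simple objects \cite{AFM20,LDV22}.

We prove three results, valid for any $R$-matrix with the stated
symmetry.
\begin{itemize}
\item
Theorem 1 characterizes the eigenvalues that occur in some
representation. It holds for all compact groups, and for all
$U_q(\mathfrak g)$ with $q$ not a root of unity. It needs no unitarity,
crossing symmetry, difference property or reference state.
\item
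Theorem 2 reduces a large class of representations explicitly to the
twisted original model. It extends the reductions of
\cite{Maa98,FoFR09,Poz26} to arbitrary charge conserving $R$-matrices.
\item
Theorem 3 classifies the unitary representations for every compact
group. It extends, and uses, a theorem of Lechner, Pennig and Wood on
the symmetric groups \cite{LPW19}.
\end{itemize}
To our knowledge only special cases of these statements were known.

Our main tool is a version of Ocneanu's tube algebra. For the category
of all modules of a quantum group this algebra is related to the
Drinfeld double \cite{NeYa15}, whose irreducible Harish-Chandra modules
are subquotients of the principal series \cite{VoYu20}. That fact is the
model for our argument. It cannot be applied here, because our
representations need not respect dual modules. For instance, the models
with multiplicities lack crossing unitarity \cite{ArMa98}. We therefore
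give direct proofs. They borrow a leading term argument from the theory
of generalized characters \cite{EtKi94}, and a Cayley-Hamilton argument
from the invariant theory of matrices \cite{Pro76}.

We begin by recalling graded transfer matrices. We then define
representations and state the main theorem. The proof of necessity is
given in three steps, and sufficiency follows from the explicit
construction of Theorem 2. After that we turn to the unitary case and to
examples.

\subsection*{Graded vector spaces and transfer matrices}

All spaces of states are complex and finite dimensional. Let $P$ be the
graded permutation, $P(y \otimes z) = (-1)^{p(y)p(z)} z \otimes y$. For
an even map $f: Z \otimes Y \to Y \otimes Z$ define its closure
\begin{equation}
  \cl(f) = \str_Z (P f) \in \End(Y) \,.
\end{equation}
We shall use three rules. If $g: Z' \otimes Y \to Y \otimes Z'$ is
another even map, then the closure over $Z \otimes Z'$ factorizes,
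\begin{equation} \label{prod}
  \cl\big( (f \otimes 1)(1 \otimes g) \big) = \cl(f) \cl(g) \,.
\end{equation}
For even maps $f: Z \otimes Y \to Y \otimes Z'$ and $a: Z' \to Z$,
cyclicity of the supertrace gives
\begin{equation} \label{cyc}
  \cl\big( (1 \otimes a) f \big) = \cl\big( f (a \otimes 1) \big) \,.
\end{equation}
Finally, $\str_Z P = 1$ on $Z \otimes Z$. Hence, for any graded space
$Y'$,
\begin{equation} \label{clid}
  \cl(1_{Z \otimes Z}) = 1_Z \,, \qquad
  \cl(1_{Z \otimes Y' \otimes Z}) = P :\,
  Y' \otimes Z \to Z \otimes Y' \,.
\end{equation}

Let $\cR(u,v)$ be an even, analytic and generically invertible solution
of the Yang-Baxter equation on $W \otimes W$,
\begin{equation} \label{ybe}
  \cR_{23}(u,v) \cR_{12}(u,w) \cR_{23}(v,w) =
  \cR_{12}(v,w) \cR_{23}(u,w) \cR_{12}(u,v) \,.
\end{equation}
For a ring of $L$ sites with inhomogeneities $w_j$ set
\begin{equation} \label{mono}
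  T(u) = \cR_{L\,L+1}(u,w_L) \dots \cR_{12}(u,w_1) \,, \qquad
  t(u) = \cl(T(u)) \,.
\end{equation}
Here $T(u)$ is regarded as a map $W \otimes W^{\otimes L} \to
W^{\otimes L} \otimes W$. Thus $t(u)$ is the supertrace of the graded
monodromy matrix. By (\ref{prod}), (\ref{cyc}) and (\ref{ybe}) the
$t(u)$ commute. By an eigenvalue of such a family we mean the function
$\Lambda(u)$ that belongs to a common eigenvector.

Suppose $\cR(u_0,v_0) = 1$, $w_j = v_0$ and $L \ge 2$. Then $\hat U =
t(u_0)$ is the shift operator. With $h = \partial_u \cR(u,v_0)|_{u_0}$
the Hamiltonian is
\begin{equation} \label{ham}
  H = t'(u_0) \hat U^{-1} = \sum_{j=1}^{L-1} h_{j\,j+1}
      + \hat U h_{L-1\,L} \hat U^{-1} \,.
\end{equation}
As shown in \cite{GoMu98},
\begin{equation} \label{fermi}
  h_{j\,j+1} = \sum_{\alpha,\beta,\gamma,\delta}
  (-1)^{p(\gamma)(p(\alpha) + p(\gamma))} \,
  h^{\alpha\beta}_{\gamma\delta} \,
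  {e_j}_\alpha^\gamma \, {e_{j+1}}_\beta^\delta \,,
\end{equation}
where the graded projection operators ${e_j}_\alpha^\beta$ can be
written in terms of Fermi operators for every graded space $W$. So each
even solution of (\ref{ybe}) is a model of lattice fermions with
periodic boundary conditions.

\subsection*{Symmetries, representations and twists}

From now on $\cR$ is a solution of (\ref{ybe}) on an ungraded space $V$.
We call it the original model and write $\CH = V^{\otimes L}$. Since
(\ref{ybe}) contains no signs, a graded solution may also serve as the
original model, once its grading is forgotten. We admit two kinds of
symmetry.
\begin{itemize}
\item[(a)]
$K$ is a closed subgroup of the unitary group of $V$, possibly finite or
disconnected, and $A_n$ is its commutant in $\End(V^{\otimes n})$. We
adjoin the scalar phases to $K$, which does not change $A_n$, and denote
the complexification of $K$ by $G$.
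\item[(b)]
$V$ is a type 1 module of $U_q(\mathfrak g)$, where $\mathfrak g$ is
semisimple and $q$ is not a root of unity. $A_n$ is the commutant of
$U_q(\mathfrak g)$ in $\End(V^{\otimes n})$.
\end{itemize}
In both cases $A_0 = \C$, and we assume that $\cR(u,v) \in A_2$.

A {\it representation} on a graded space $W \ne 0$ is a family of unital
algebra homomorphisms $\rho_n$ from $A_n$ to the even operators on
$W^{\otimes n}$, such that
\begin{equation} \label{rep}
  \rho_{n+n'}(a \otimes b) = \rho_n(a) \otimes \rho_{n'}(b) \,.
\end{equation}
Applying $\rho_3$ to (\ref{ybe}) shows that $\rho_2(\cR)$ is an even
solution on $W$. It is regular if $\cR$ is. We denote its transfer
matrix by $t^W(u)$.

A {\it twist} is a diagonalizable matrix $\kappa \in \End(V)$ such that
$\kappa^{\otimes n}$ commutes with $A_n$ for all $n$. It may be
singular. Define
\begin{equation}
  t_\kappa(u) = \cl\big( T(u) (\kappa \otimes 1) \big) \,, \qquad
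  \CH^\kappa = \{ \psi \in \CH \,|\, \kappa^{\otimes L} \psi = \psi \} \,.
\end{equation}
The $t_\kappa(u)$ are the usual twisted transfer matrices of the
original model. They commute with each other and with $\kappa^{\otimes
L}$. In case (a) they also commute with the centralizer $G_\kappa$ of
$\kappa$ in $G$. They then act on the symmetry sectors
\[
  \CH_{\kappa,\pi} = \Hom_{G_\kappa}(\pi,\CH) \,,
\]
where $\pi$ is an irreducible module of $G_\kappa$.

\begin{theorem}
Let $L \ge 1$.

(i) A function $\Lambda(u)$ is an eigenvalue of $t^W(u)$ in some
representation if and only if it is an eigenvalue of $t_\kappa(u)$ on
$\CH^\kappa$ for some twist $\kappa$.

(ii) For each representation, $W^{\otimes L}$ has a filtration by
subspaces invariant under $t^W(u)$ with the following property. On every
successive quotient $t^W(u)$ acts as some $t_\kappa(u)$ acts on a
subquotient of $\CH^\kappa$. The filtration, the twists and the
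subquotients do not depend on $\cR$ or on the $w_j$.

(iii) In case (a) these subquotients are entire symmetry sectors. Thus
\begin{equation} \label{det}
  \det\big( z - t^W(u) \big) = \prod_{\kappa,\pi}
  \det\big( z - t_\kappa(u)|_{\CH_{\kappa,\pi}} \big)^{d(\kappa,\pi)} \,,
\end{equation}
with finitely many positive integers $d(\kappa,\pi)$ that depend only on
$\rho$ and $L$.
\end{theorem}

In the regular case $t_\kappa(u_0)^L = \kappa^{\otimes L}$, so the
twisted shift is invertible on $\CH^\kappa$. The theorem therefore
carries over to the Hamiltonian and to all higher conserved operators.

\subsection*{A first example}

Let $\cR$ commute with $\sigma \otimes \sigma$, where $\sigma =
\mathrm{diag}((-1)^{p(\alpha)})$, and let $K$ be generated by $\sigma$.
Take $W = V$, graded by $p$, and $\rho_n(a) = a$. This is the scheme of
\cite{GoMu98}.

On states of parity $p'$, the graded permutation and the supertrace give
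an auxiliary state $\alpha$ the weight $(-1)^{p(\alpha)(p'+1)}$. Hence
$t^W = t_\sigma$ on even states and $t^W = t_1$ on odd states. In both
sectors $\kappa^{\otimes L} = 1$. This is the familiar Jordan-Wigner
rule, and Theorem 1 is its extension to all representations.

\subsection*{The algebra of closures}

Define an affine cone $M \subset \End(V)$ as follows.
\begin{itemize}
\item
In case (a), $M$ consists of all $x$ for which $x^{\otimes n}$ commutes
with $A_n$ for every $n$. It contains $G$.
\item
In case (b), $M$ consists of all $x$ for which every $x^{\otimes n}$ is
a scalar on each weight space of $V^{\otimes n}$. It contains the image
of the maximal torus, and all its elements are twists.
\end{itemize}
Fix $L \ge 0$. Regard $f \in A_{n+L}$ as a map $V^{\otimes n} \otimes
\CH \to \CH \otimes V^{\otimes n}$, and set
\begin{equation}
  \br{f}_x = \cl\big( f (x^{\otimes n} \otimes 1) \big) \quad (x \in M)
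  \,, \qquad \br{f}_\rho = \cl\big( \rho_{n+L}(f) \big) \,.
\end{equation}
By (\ref{prod}), (\ref{cyc}) and (\ref{rep}) both brackets satisfy
\begin{equation} \label{rules}
  \br{(f \otimes 1)(1 \otimes g)} = \br{f} \br{g} \,, \qquad
  \br{(1 \otimes a) f} = \br{f (a \otimes 1)} \quad (a \in A_n) \,.
\end{equation}
The functions $x \mapsto \br{f}_x$, for all $n \ge 0$, therefore span a
unital algebra $\CE$ of $\End(\CH)$-valued polynomial functions on $M$.
It contains $x \mapsto t_x(u)$.

\begin{lemma}
Sending the function $x \mapsto \br{f}_x$ to $\br{f}_\rho$ defines an
algebra homomorphism $\CE \to \End(W^{\otimes L})$.
\end{lemma}

\noindent {\it Proof.}
By (\ref{rules}) we only have to show that the map is well defined. The
function $\br{f}_x$ is homogeneous of degree $n$, and $M$ is a cone. So
it suffices to take $f \in A_{n+L}$ with $\br{f}_x = 0$ on $M$ and to
prove $\br{f}_\rho = 0$.

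The module $V^{\otimes n}$ is completely reducible. Hence $A_n$ is a sum
of matrix algebras with matrix units $a^\lambda_{ij}$, and the images
$Z_\lambda$ of the $a^\lambda_{11}$ are inequivalent irreducible
modules. Let
\[
  f_\lambda = \sum_i (1 \otimes a^\lambda_{1i}) \, f \,
              (a^\lambda_{i1} \otimes 1) \,.
\]
This is an intertwiner $Z_\lambda \otimes \CH \to \CH \otimes
Z_\lambda$, extended by zero. By (\ref{rules}), $\br{f} = \sum_\lambda
\br{f_\lambda}$ for both brackets. We claim that all $f_\lambda$ vanish.

In case (a) we have $\sum_\lambda \tr_{Z_\lambda}(P f_\lambda (g \otimes
1)) = 0$ for $g \in G$. Matrix elements of inequivalent irreducible
modules are linearly independent, and the claim follows.

In case (b) we use the standard facts on $U_q(\mathfrak g)$ collected in
\cite{ChPr94}, with coproduct
\[
  \Delta E_i = E_i \otimes 1 + k_i \otimes E_i \,, \qquad
  \Delta F_i = F_i \otimes k_i^{-1} + 1 \otimes F_i \,.
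\]
Label $Z_\lambda$ by its highest weight. Suppose $\lambda$ is maximal
among the weights with $f_\lambda \ne 0$, and let $v$ be a highest
vector of $Z_\lambda$. Expand $\br{f}_x$ in characters of the torus. The
character $\lambda$ arises only from the diagonal element of $f_\lambda$
at $v$, so this element vanishes. Thus
\[
  f_\lambda(v \otimes \CH) \subset \bigoplus_{\nu < \lambda}
  \CH \otimes (Z_\lambda)_\nu \,.
\]
The space on the left is spanned by weight vectors and is stable under
the $E_i$. If it is not zero, it contains a vector $s \ne 0$ that is
annihilated by all $E_i$. Write $s = \sum_\nu s_\nu$ according to the
weight of the second factor, and take $\nu$ maximal with $s_\nu \ne 0$.
The component of $E_i s$ whose second factor has weight $\nu + \alpha_i$
is $(k_i \otimes E_i) s_\nu$. Hence $(1 \otimes E_i) s_\nu = 0$ for all
$i$. Since $Z_\lambda$ is irreducible, this forces $\nu = \lambda$,
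which is impossible.

We conclude that $f_\lambda(v \otimes \CH) = 0$. The identity
\[
  F_i z \otimes k_i^{-1} y = F_i (z \otimes y) - z \otimes F_i y
\]
shows that $v \otimes \CH$ generates $Z_\lambda \otimes \CH$. Therefore
$f_\lambda = 0$, contrary to assumption. \hfill $\Box$

\medskip

In particular, every polynomial relation between closures that holds for
all $x \in M$ holds in every representation.

Now choose a composition series of the $\CE$-module $W^{\otimes L}$. It
does not depend on $\cR$ or on the $w_j$. Let $\CN$ be one of its
factors. By Burnside's theorem $\CE$ maps onto $\End(\CN)$, and central
elements act as scalars. In the next two sections we show that $\CN$ is
a subquotient of $\CH$, with $\CE$ acting by evaluation at a twist.

\subsection*{Compact groups}

We use the following facts about a linear action of the reductive group
$G$ and a closed $G$-stable subvariety $M$ \cite{PoVi94,KeNe79}.
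\begin{itemize}
\item
A maximal ideal of the algebra of invariant functions on $M$ has a
non-empty set of zeros, called a fibre. Each fibre contains exactly one
closed orbit.
\item
The stabilizer of a point of a closed orbit is reductive. An equivariant
regular map from a closed orbit to a $G$-module extends to an
equivariant polynomial map on the ambient space.
\item
An orbit on which a $K$-invariant Hermitian norm attains its minimum is
closed, and the minimum is attained on a single $K$-orbit.
\end{itemize}
Here $G$ acts on $\End(V)$ by conjugation, and $\|x\|^2 = \tr(x^\dagger
x)$.

Permutations of tensor factors commute with $G$. It follows that the
maps $x \mapsto \br{f}_x$, $f \in A_{n+L}$, are precisely the
equivariant polynomial maps $\End(V) \to \End(\CH)$ of degree $n$,
restricted to $M$. In particular, $\CE$ contains the algebra $\CZ$ of
invariant functions as a central subalgebra. It is spanned by the
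functions $\tr(x^{\otimes n} a)$, $a \in A_n$. Let $\fm \subset \CZ$ be
the maximal ideal that annihilates $\CN$, and let $\kappa$ be a point of
smallest norm in its fibre.

This matrix is normal. To see it, take the polar decomposition $\kappa =
\Theta |\kappa|$, with $\Theta$ a partial isometry, and form the Aluthge
transform $\kappa' = |\kappa|^{1/2} \Theta |\kappa|^{1/2}$. The $n$th
tensor powers of $\Theta$ and $|\kappa|^{1/2}$ lie in the $*$-algebra
generated by $\kappa^{\otimes n}$, so they commute with $A_n$. Hence
$\kappa' \in M$, and by cyclicity of the trace $\kappa'$ lies in the
same fibre as $\kappa$. But
\begin{equation}
  \|\kappa'\|^2 = \tr\big( |\kappa| \, |\kappa^\dagger| \big)
  = \|\kappa\|^2 - \tfrac12 \big\| |\kappa| - |\kappa^\dagger| \big\|^2 \,.
\end{equation}
Minimality gives $|\kappa| = |\kappa^\dagger|$. So $\kappa$ is normal,
and hence a twist.

The orbit of $\kappa$ is closed, again by minimality. Evaluation at
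$\kappa$ therefore maps $\CE$ onto $\End_{G_\kappa}(\CH)$.

Let $C \in \CE$ vanish at $\kappa$. The non-leading coefficients of the
characteristic polynomial of $C(x)$ are invariant functions that vanish
at $\kappa$. They thus belong to $\fm$, and the Cayley-Hamilton theorem
gives $C^{\dim \CH} \in \fm \CE$. The kernel of the evaluation is
therefore mapped to an ideal of $\End(\CN)$ that consists of nilpotent
elements. This ideal is zero.

Consequently $\CN$ is an irreducible module of $\End_{G_\kappa}(\CH)$.
Since $G_\kappa$ is reductive, $\CN \cong \CH_{\kappa,\pi}$ for some
$\pi$.

\subsection*{Quantum groups}

Let $\nu_1, \dots, \nu_D$ be the weights of $V$, counted with
multiplicity, and let $x_1, \dots, x_D$ be the corresponding entries of
$x \in M$. They generate the algebra $\CO$ of polynomial functions on
$M$. The elements of $\CE$ preserve the weight spaces $\CH_\mu$, so that
\begin{equation}
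  \CE \subset \CB = \bigoplus_\mu \CO \otimes \End(\CH_\mu) \,.
\end{equation}

Tensor products decompose as they do at $q = 1$. Hence, for $1 \le n \le
D$, there is an idempotent $\pi_n \in A_n$ whose image has the weights
of the $n$th exterior power of $V$. Let $c_n \in A_{n+L}$ be the
braiding of $V^{\otimes n}$ with $\CH$. Then $P c_n$ is the universal
$R$-matrix. On a product of vectors of weights $\nu$ and $\mu$ it acts
as $q^{(\nu,\mu)}$, plus terms that change the weight of the first
factor. These terms drop out of the trace. Therefore $C_n = \br{c_n
(\pi_n \otimes 1)}$ acts on $\CH_\mu$ as a scalar,
\begin{equation} \label{central}
  C_n(x)|_{\CH_\mu} = \varepsilon_n \big( x_1 q^{(\nu_1,\mu)}, \dots,
  x_D q^{(\nu_D,\mu)} \big) \,,
\end{equation}
where $\varepsilon_n$ is the $n$th elementary symmetric polynomial.

Let $\CZ \subset \CE$ be the Noetherian algebra generated by the $C_n$.
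It is central in $\CB$. By (\ref{central}), on the summand $\mu$ of
$\CB$ each $x_a q^{(\nu_a,\mu)}$ is a root of a monic polynomial with
coefficients in $\CZ$. So $\CB$ is a finitely generated $\CZ$-module.

Let $\fm \subset \CZ$ be the maximal ideal that annihilates $\CN$. Apply
the Artin-Rees lemma \cite{AtMa69} to the submodule $\CE$ of $\CB$. It
gives an integer $l$ with
\begin{equation}
  \CE \cap \fm^l \CB \subset \fm \CE \,.
\end{equation}
Hence $\CN$ is a quotient of the left $\CE$-module $\CE/(\CE \cap \fm^l
\CB)$, which is contained in the finite dimensional algebra $\CB/\fm^l
\CB$. As a left $\CB$-module the latter has a composition series. Its
factors are weight spaces $\CH_\mu$ on which $\CO$ acts by evaluation at
a point $\kappa \in M$. Refining this series as a series of
$\CE$-modules, we find that $\CN$ is a subquotient of one of these
factors.

We can now treat both cases together. Let $f$ be the unit of $A_{L+L}$.
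By (\ref{clid}),
\begin{equation} \label{level}
  \br{f}_\rho = 1 \,, \qquad \br{f}_\kappa = \kappa^{\otimes L} \,.
\end{equation}
So $\kappa^{\otimes L}$ acts as the identity on $\CN$. This operator is
diagonalizable and commutes with all closures at $\kappa$. Therefore
$\CN$ is a subquotient of $\CH^\kappa$. This proves parts (ii) and (iii)
of Theorem 1.

An eigenvalue of $t^W(u)$ occurs on some factor $\CN$. An eigenvalue of
a commuting family on a subquotient is also an eigenvalue on the whole
space. This proves the ``only if'' statement in part (i).

\subsection*{Representations in terms of internal spaces}

Suppose $V = \bigoplus_\nu V_\nu$ is decomposed according to a charge
$\nu$ with values in an abelian group, and that all $A_n$ conserve the
total charge. Let $Q$ be the monoid generated by the charges that occur
in $V$.

Choose graded spaces $I_\alpha$, $\alpha \in Q$, with $I_0 = \C$, and
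even isomorphisms $m_{\alpha,\beta}: I_\alpha \otimes I_\beta \to
I_{\alpha+\beta}$. We require $m_{0,\alpha} = m_{\alpha,0} = 1$ and
\begin{equation} \label{ass}
  m_{\alpha+\beta,\gamma} (m_{\alpha,\beta} \otimes 1) =
  m_{\alpha,\beta+\gamma} (1 \otimes m_{\beta,\gamma}) \,.
\end{equation}
In the theory of operator algebras such data are called a product system
\cite{Fow02}. We call the $I_\alpha$ internal spaces and set
\begin{equation}
  W = \bigoplus_\nu V_\nu \otimes I_\nu \,.
\end{equation}
Multiplying the internal spaces of all sites gives an isomorphism
\[
  J_n: W^{\otimes n} \to \bigoplus_\mu (V^{\otimes n})_\mu \otimes I_\mu \,.
\]
No signs arise, since $V$ is even. Define
\begin{equation} \label{dress}
  \rho_n(a) = J_n^{-1} (a \otimes 1) J_n \,.
\end{equation}
By (\ref{ass}), $J_{n+n'}$ equals $J_n \otimes J_{n'}$ followed by the
maps $m_{\mu,\mu'}$. These commute with $a \otimes b$, which preserves
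$\mu$ and $\mu'$ separately. So (\ref{rep}) holds.

Fix the total charge $\mu$ of the ring, and let
\begin{equation} \label{defx}
  \theta_\alpha = m_{\mu,\alpha}^{-1} m_{\alpha,\mu} :\,
  I_\alpha \otimes I_\mu \to I_\mu \otimes I_\alpha \,, \qquad
  X_\alpha = \cl(\theta_\alpha) \,.
\end{equation}
Write $t(u) = \sum_\nu t^{(\nu)}(u)$ for the original model, where
$t^{(\nu)}$ is the contribution of $V_\nu$ to the trace over the
auxiliary space.

\begin{theorem}
The operators (\ref{defx}) satisfy $X_\alpha X_\beta = X_{\alpha+\beta}$
and $X_0 = X_\mu = 1$. On $\CH_\mu \otimes I_\mu$,
\begin{equation} \label{fact}
  J_L \, t^W(u) \, J_L^{-1} = \sum_\nu t^{(\nu)}(u) \otimes X_\nu \,.
\end{equation}
Each joint eigenvalue $(\kappa_\nu)$ of the $X_\nu$ defines a twist
$\kappa$. The spectrum of (\ref{fact}), with algebraic multiplicities,
is the union of the spectra of $t_\kappa(u)$ on $\CH_\mu$ over these
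$\dim I_\mu$ joint eigenvalues. If $X_\nu \varphi = \kappa_\nu \varphi$
and $t_\kappa(u) \psi = \Lambda(u) \psi$, then $\psi \otimes \varphi$ is
an eigenvector of (\ref{fact}) with eigenvalue $\Lambda(u)$.
\end{theorem}

\noindent {\it Proof.}
By (\ref{ass}),
\[
  (\theta_\alpha \otimes 1)(1 \otimes \theta_\beta) =
  (1 \otimes m_{\alpha,\beta}^{-1}) \, \theta_{\alpha+\beta} \,
  (m_{\alpha,\beta} \otimes 1) \,.
\]
The rules (\ref{prod}) and (\ref{cyc}) then give $X_\alpha X_\beta =
X_{\alpha+\beta}$. Clearly $X_0 = 1$, and $X_\mu = 1$ by (\ref{clid}).

Only the blocks of $\rho_{L+1}(T(u))$ that preserve the auxiliary charge
$\nu$ contribute to the supertrace. These blocks also preserve $\mu$.
After conjugation with $J_L$, each of them is the corresponding block of
$T(u)$ tensored with $\theta_\nu$. Taking the closure gives
(\ref{fact}).

The $X_\alpha$ commute, so they can be made triangular simultaneously.
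Their diagonal entries are multiplicative in $\alpha$. Hence
$\kappa^{\otimes n}$ is a scalar on each subspace of fixed total charge,
and $\kappa$ is a twist. The remaining statements are read off from
(\ref{fact}). \hfill $\Box$

\medskip

If $\mu = \nu + \beta$ with $\beta \in Q$, then (\ref{ass}) and
(\ref{clid}) give
\begin{equation} \label{xunit}
  X_\nu = m_{\nu,\beta} \, P \, m_{\beta,\nu}^{-1} \,.
\end{equation}
Only these charges $\nu$ contribute to the shift operator, and hence to
the Hamiltonian (\ref{ham}). Suppose that the $V_\nu$ are orthogonal,
the $m_{\alpha,\beta}$ unitary and $h$ Hermitian. Then $J_L$ and the
operators (\ref{xunit}) are unitary, and $H$ has an orthonormal basis of
eigenvectors of the form $\psi \otimes \varphi$.

Let us complete the proof of Theorem 1. Let $\kappa$ be any twist, and
let $\psi \in \CH^\kappa$ be an eigenvector of $t_\kappa(u)$. Denote the
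image of $\kappa$ by $V'$. The spaces $V'^{\otimes n}$ are invariant
under $A_n$, the vector $\psi$ lies in $V'^{\otimes L}$, and only $V'$
contributes to the twisted trace. We may therefore apply the
construction above to $V'$.

Give the eigenspace of $\kappa$ with eigenvalue $x \ne 0$ the charge
$(1,x) \in \mathbb Z \times \C^*$. Then $\CH^\kappa$ is the subspace of
total charge $\mu = (L,1)$. Put one spinless fermion mode on every site,
\begin{equation}
  I_{(n,x)} = (\C^{1|1})^{\otimes n} \,, \qquad
  m_{(n,x),(n',x')} = 1 \otimes x^{\hat N} \,,
\end{equation}
where $\hat N$ is the fermion number. This is a twist in the sense of
Reshetikhin \cite{Res90}. Both sides of (\ref{ass}) equal $1 \otimes
x^{\hat N} \otimes (x x')^{\hat N}$.

Since $m_{\mu,\alpha} = 1$, we obtain $X_{(1,x)} = \tau x^{\hat N}$,
where $\tau$ is the shift of the fermions. The state $\varphi = \sum_j
c_j^\dagger |0\rangle$ satisfies $\tau \varphi = \varphi$ and $\hat N
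\varphi = \varphi$. So $X_{(1,x)} \varphi = x \varphi$ for all $x$. By
Theorem 2, $\psi \otimes \varphi$ gives an eigenvector of $t^W(u)$ with
the same eigenvalue as $\psi$. Theorem 1 is proved.

\subsection*{Unitary representations}

In case (a) we call a representation unitary if $W$ is a Hilbert space
and $\rho_n(a^\dagger) = \rho_n(a)^\dagger$. Such a representation takes
Hermitian Hamiltonians to Hermitian Hamiltonians. Following
\cite{LPW19}, we call two unitary representations equivalent if $\rho_n$
and $\rho'_n$ are unitarily equivalent for every $n$. This is
equivalence on open chains, and it disregards the grading.

Let $\omega \ne 0$ be a Hermitian twist whose eigenvalues are
non-negative integers, and let $V_x$ be its eigenspaces. Regard $x \ge
1$ as a multiplicative charge on the image of $\omega$. Take $I_x =
\C^x$, and identify $\C^x \otimes \C^y$ with $\C^{xy}$ by the
lexicographic order of the basis. This identification is unitary and
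satisfies (\ref{ass}). We obtain a unitary representation $\rho^\omega$
on $\bigoplus_{x \ge 1} V_x \otimes \C^x$, and (\ref{dress}) gives
\begin{equation} \label{char}
  \tr \rho^\omega_n(a) = \tr( \omega^{\otimes n} a ) \,, \qquad
  a \in A_n \,.
\end{equation}

\begin{theorem}
The map $\omega \mapsto \rho^\omega$ induces a bijection between the
$K$-conjugacy classes of non-zero Hermitian twists with non-negative
integer eigenvalues and the equivalence classes of unitary
representations.
\end{theorem}

\noindent {\it Proof.}
Let $\rho$ be unitary, and forget the grading of $W$. Apply Lemma 1 and
the section on compact groups with $L = 0$. They provide a normal twist
$\omega$ such that $\tr \rho_n(a) = \tr(\omega^{\otimes n} a)$ for all
$a \in A_n$.

The operator $S = \rho_2(P)$ is a unitary, involutive solution of the
braid relation. Lechner, Pennig and Wood \cite{LPW19} proved that for
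any such operator there are finitely many positive integers $a_i$, $b_j$
with
\begin{equation}
  \tr(S_{12} S_{23} \dots S_{n-1\,n}) = \sum_i a_i^n - \sum_j (-b_j)^n
  \,, \qquad n \ge 2 \,.
\end{equation}
In our case the left hand side equals $\tr(\omega^n)$. The sequences
$(z^n)_{n \ge 2}$ are linearly independent for distinct $z \ne 0$, and
eigenvalues have non-negative multiplicities. So there are no $b_j$, and
the non-zero eigenvalues of $\omega$ are the $a_i$.

Thus $\omega$ is Hermitian, with $\tr \omega = \dim W > 0$. By
(\ref{char}), $\rho_n$ and $\rho_n^\omega$ have the same character. They
are $*$-representations of a finite dimensional $C^*$-algebra, so they
are unitarily equivalent.

Again by (\ref{char}), $\rho^\omega$ and $\rho^{\omega'}$ are equivalent
exactly when $\omega$ and $\omega'$ lie in the same fibre. A normal
matrix has the smallest norm among all matrices similar to it. So in
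that case both are points of minimal norm on the unique closed orbit of
the fibre, and they are conjugate under $K$. The converse is clear.
\hfill $\Box$

\subsection*{More examples}

Suppose that $\cR$ conserves $k$ particle numbers, which take
non-negative integer values on $V$. Give the particles of species $i$ a
graded space of flavours $B_i = \C^{r_i|s_i}$. Let
\[
  I_\alpha = B_1^{\otimes \alpha_1} \otimes \dots \otimes
             B_k^{\otimes \alpha_k} \,,
\]
and let $m_{\alpha,\beta}$ collect the factors of each species by graded
permutations, without changing their order. For $\mu = (N_1, \dots,
N_k)$, eqs.\ (\ref{defx}) and (\ref{xunit}) give
\begin{equation} \label{words}
  X_\alpha = \tau_1^{\alpha_1} \otimes \dots \otimes \tau_k^{\alpha_k} \,.
\end{equation}
If $N_i \ge 1$, then $\tau_i$ is the graded cyclic shift on
$B_i^{\otimes N_i}$. If $N_i = 0$, it is the number $r_i - s_i$. So
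singular twists do occur.

On $(\C^{r|s})^{\otimes N}$ the $j$th power of the shift consists of
$g_j = \gcd(j,N)$ cycles of length $N/g_j$. Each cycle contributes a
factor $r - (-1)^{N/g_j} s$ to the trace. The eigenvalue $e^{2\pi i
l/N}$ therefore has multiplicity
\begin{equation} \label{neck}
  d^{\,r|s}_N(l) = \frac1N \sum_{j=1}^N e^{-2\pi i j l/N}
  \big( r - (-1)^{N/g_j} s \big)^{g_j} \,.
\end{equation}
Eqs.\ (\ref{fact}), (\ref{words}) and (\ref{neck}) give the whole
spectrum of the flavoured model in terms of twisted spectra of the
original one.

For an isotropic spin-1 chain, Theorem 3 lists the unitary
representations by triples of non-negative integers $\omega_+ \ge
\omega_0 \ge \omega_-$, not all zero, with $\omega_+ \omega_- =
\omega_0^2$. The triple $(4,2,1)$ is realized by taking $S^z + 1$ as
particle number and $B = \C^{0|2}$. Every integrable isotropic spin-1
chain thus has an electronic representation with seven states per site.

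Next let $V$ be the vector module of $U_q(\mathrm{sl}(D))$. Then $A_n$
is the Hecke algebra modulo the ideal generated by the
$q$-antisymmetrizer on $D+1$ sites \cite{Jim86}. So every even constant
$R$-matrix of Hecke type for which this antisymmetrizer vanishes defines
a representation. By the proof of Theorem 1, each eigenvalue of its
Baxterized transfer matrix is an eigenvalue of the standard
$U_q(\mathrm{sl}(D))$ model with a twist $\mathrm{diag}(\kappa_1, \dots,
\kappa_D)$. The occupation numbers of the sector satisfy
\begin{equation}
  \kappa_1^{N_1} \dots \kappa_D^{N_D} = 1 \,.
\end{equation}
For $D = 2$ this covers all Temperley-Lieb chains with $q$ not a root of
unity, graded or not, and with generators of any rank. It accounts for
the twists found in \cite{AuKl10,NePi16}.

\subsection*{The Hubbard model at infinite coupling and its
generalizations}

Take the XX chain with $h = -(\sigma^+ \otimes \sigma^- + \sigma^-
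\otimes \sigma^+)$ as the original model, and give its particles the
flavour space $\C^{0|2}$. Then $W$ is spanned by $|0\rangle$,
$c_\uparrow^\dagger |0\rangle$ and $c_\downarrow^\dagger |0\rangle$. The
operator $\rho_2(h)$ moves an electron to an empty neighbouring site
without changing its spin. This is the Hubbard model at infinite
coupling.

Let $z$ be an eigenvalue of $\tau$ for $N \ge 1$ particles. The XX chain
with twist $\mathrm{diag}(1,z)$ has an orthonormal basis of Slater
determinants of plane waves $e^{-ikj}$, with
\begin{equation} \label{bae}
  e^{i k_a L} = (-1)^{N-1} z \,, \qquad
  E = -2 \sum_{a=1}^N \cos k_a \,.
\end{equation}
Since both flavours are odd, $(-1)^{N-1} \tau$ is the ordinary shift of
$N$ spins. So (\ref{bae}) reproduces the Bethe ansatz equations of
\cite{GoMu98}. Theorem 2 yields an orthonormal basis of $\sum_N
\binom{L}{N} 2^N = 3^L$ eigenstates. For this model the factorization is
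known from the coordinate wave functions \cite{CaIs89,IPA98}, and it
serves as a check.

Now take Shastry's $R$-matrix \cite{Sha88} as the original model. It
conserves the four numbers $N_\sigma$ and $L - N_\sigma$, $\sigma =
\uparrow, \downarrow$. Give the particles and holes of each spin
arbitrary graded flavour spaces $B_\sigma$ and $\bar B_\sigma$. The
local space becomes $(B_\uparrow \oplus \bar B_\uparrow) \otimes
(B_\downarrow \oplus \bar B_\downarrow)$. Hopping becomes the graded
exchange of $B_\sigma$ with $\bar B_\sigma$, and the interaction does
not depend on the flavours. These are the su($N$) Hubbard models of
\cite{MaaH98} and the finite dimensional universal Hubbard models of
\cite{FeFR09}.

By (\ref{words}) their transfer matrix eigenvalues are exactly those of
Shastry's model with the twists
\begin{equation}
  \kappa = \mathrm{diag}(\bar z_\uparrow, z_\uparrow) \otimes
           \mathrm{diag}(\bar z_\downarrow, z_\downarrow) \,.
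\end{equation}
Here $z_\sigma$ and $\bar z_\sigma$ run independently through the
eigenvalues of $\tau$ on $B_\sigma^{\otimes N_\sigma}$ and on $\bar
B_\sigma^{\otimes (L - N_\sigma)}$. The multiplicity of each twist is
the product of four factors (\ref{neck}), where an absent species
contributes a factor 1.

In particular, for $0 < N_\sigma < L$ the energies are those of the
Hubbard ring with spin dependent fluxes \cite{ShSu90},
\begin{equation}
  e^{i \phi_\sigma} = (-1)^{N_\sigma - 1} z_\sigma / \bar z_\sigma \,.
\end{equation}
Bethe equations with such a phase were derived in \cite{FoFR09} for
models in which one spin direction carries no flavours. The present
formulae hold for all four flavour spaces, and they include the transfer
matrix and the multiplicities.

\subsection*{Conclusions}

Given a solution of the Yang-Baxter equation with a symmetry of type (a)
or (b), one may proceed as follows.
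\begin{enumerate}
\item
Choose a representation (\ref{rep}). For a compact group, Theorem 3
lists the unitary ones up to equivalence on open chains.
\item
Apply $\rho_2$ to the $R$-matrix, and obtain the fermionic Hamiltonian
from (\ref{fermi}).
\item
Solve the original model with twisted boundary conditions, on the states
with $\kappa^{\otimes L} = 1$. By Theorem 1 this gives all eigenvalues
of all representations, and every eigenvalue found in this way occurs in
one of them.
\item
Determine which twists belong to the chosen representation. This step
does not involve the $R$-matrix. For internal spaces it amounts to
finding the joint eigenvalues of the operators (\ref{defx}), and for
flavours the answer is (\ref{neck}).
\end{enumerate}

Our results have three limitations. First, they reduce the spectral
problem to the twisted original model, and make no claim about the
completeness of a Bethe ansatz for that model. Second, we have no closed
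formula for the multiplicities in a general representation. Third,
supergroups and quantum groups at roots of unity are covered only
through their subgroups of type (a).

\begin{thebibliography}{99}

\bibitem{GoMu98}
F.~G\"ohmann and S.~Murakami, {\em Fermionic representations of
integrable lattice systems}, J. Phys. A {\bf 31}, 7729 (1998).

\bibitem{KuSk82}
P.~P. Kulish and E.~K. Sklyanin, J. Soviet Math. {\bf 19}, 1596 (1982).

\bibitem{MaMa98}
Z.~Maassarani and P.~Mathieu, Nucl. Phys. B {\bf 517}, 395 (1998).

\bibitem{Maa98}
Z.~Maassarani, Phys. Lett. A {\bf 244}, 160 (1998);
Eur. Phys. J. B {\bf 7}, 627 (1999).

\bibitem{FoFR09}
V.~Fomin, L.~Frappat, and E.~Ragoucy, arXiv:0906.4512.

\bibitem{AuKl10}
B.~Aufgebauer and A.~Kl\"umper, arXiv:1003.1932.

\bibitem{NePi16}
R.~I. Nepomechie and R.~A. Pimenta, arXiv:1601.04378.

\bibitem{GoPo22}
T.~Gombor and B.~Pozsgay, {\em Integrable deformations of
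superintegrable quantum circuits}, arXiv:2205.02038.

\bibitem{Poz26}
B.~Pozsgay, {\em Wigner-Dyson correlations in selected sectors of an
integrable spin chain}, arXiv:2611.26263.

\bibitem{BoGa26}
R.~Borsato and M.~Garc\'ia Fern\'andez, arXiv:2604.07291.

\bibitem{AFM20}
D.~Aasen, P.~Fendley, and R.~S.~K. Mong, arXiv:2008.08598.

\bibitem{LDV22}
L.~Lootens, C.~Delcamp, and F.~Verstraete, arXiv:2211.03777.

\bibitem{LPW19}
G.~Lechner, U.~Pennig, and S.~Wood, Adv. Math. {\bf 355}, 106769 (2019),
arXiv:1707.00196.

\bibitem{NeYa15}
S.~Neshveyev and M.~Yamashita, arXiv:1511.06332.

\bibitem{VoYu20}
C.~Voigt and R.~Yuncken, {\em Complex Semisimple Quantum Groups and
Representation Theory}, Lecture Notes in Math. {\bf 2264}, Springer
(2020).

\bibitem{ArMa98}
D.~Arnaudon and Z.~Maassarani, arXiv:solv-int/9810002.

\bibitem{EtKi94}
P.~I. Etingof and A.~A. Kirillov, Jr., Math. Res. Lett. {\bf 1}, 279
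(1994).

\bibitem{Pro76}
C.~Procesi, Adv. Math. {\bf 19}, 306 (1976).

\bibitem{ChPr94}
V.~Chari and A.~Pressley, {\em A Guide to Quantum Groups}, Cambridge
University Press (1994), chapter 10.

\bibitem{PoVi94}
V.~L. Popov and E.~B. Vinberg, {\em Invariant theory}, in Encyclopaedia
Math. Sci. {\bf 55}, Springer (1994).

\bibitem{KeNe79}
G.~Kempf and L.~Ness, Lecture Notes in Math. {\bf 732}, 233 (1979).

\bibitem{AtMa69}
M.~F. Atiyah and I.~G. Macdonald, {\em Introduction to Commutative
Algebra}, Addison-Wesley (1969), chapter 10.

\bibitem{Fow02}
N.~J. Fowler, Pacific J. Math. {\bf 204}, 335 (2002).

\bibitem{Res90}
N.~Reshetikhin, Lett. Math. Phys. {\bf 20}, 331 (1990).

\bibitem{Jim86}
M.~Jimbo, Lett. Math. Phys. {\bf 11}, 247 (1986).

\bibitem{CaIs89}
W.~J. Caspers and P.~L. Iske, Physica A {\bf 157}, 1033 (1989).

\bibitem{IPA98}
A.~G. Izergin, A.~G. Pronko, and N.~I. Abarenkova, arXiv:hep-th/9801167.

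\bibitem{Sha88}
B.~S. Shastry, J. Stat. Phys. {\bf 50}, 57 (1988).

\bibitem{MaaH98}
Z.~Maassarani, Phys. Lett. A {\bf 239}, 187 (1998).

\bibitem{FeFR09}
G.~Feverati, L.~Frappat, and E.~Ragoucy, J. Stat. Mech. P04014 (2009).

\bibitem{ShSu90}
B.~S. Shastry and B.~Sutherland, Phys. Rev. Lett. {\bf 65}, 243 (1990).

\end{thebibliography}

\end{document}
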